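# Crystallization and $q$-invariance of the quantized function algebras of compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/H$ be a simply connected compact symmetric space, and let $C((K/H)_q)$ be the $C^*$-algebra obtained from Letzter's quantization of $H$. We construct its crystallization $C((K/H)_0)$ and show that the irreducible representations of the latter are exactly the $q\to0+$ limits of those of $C((K/H)_q)$. We then prove that $C((K/H)_q)\cong C((K/H)_0)$ for all $0<q<1$. Thus the $C^*$-algebra of a compact quantum symmetric space depends neither on $q$ nor on the additional parameters present in the Hermitian case. The group case gives $C(SU_q(n+1))\cong C(SU_0(n+1))$, as asked by Giri & Pal.

**AMS Subject Classification No.:** 20G42, 46L67, 58B32, 17B37

**Contents**

1. Introduction
2. The algebras $C((K/H)_q)$ and $C((K/H)_0)$
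3. Operators in an irreducible representation
4. Factorization theorem
5. Families of representations
6. The limit $q\to0+$
7. Isomorphism theorem
8. Corollaries of the isomorphism theorem

## 1 Introduction

Crystal bases describe the modules of a quantized enveloping algebra at $q=0$. The corresponding limit for $C^*$-algebras of functions is more recent. After the examples of Woronowicz and of Hong & Szymański [HS], it was defined for $SU(n+1)$ by Giri & Pal [GP1], and for compact semisimple groups and their flag manifolds by Matassa & Yuncken [MY]. Later work includes the groupoid model of Sims & Yuncken [SY] and the crystallization of certain Stiefel manifolds [BDS].

In [GP2], Giri & Pal classified the irreducible representations of $C(SU_0(n+1))$. They left open the question of $q$-invariance, including the value $q=0$, for the $C^*$-algebras of a Lie group and of its homogeneous spaces. For $0<q<1$, Giselsson [G1] proved invariance for groups and for their quotients by Poisson subgroups, extending work of Nagy [Na]. He reached $q=0$ for $SU(3)$ in [G2].

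The other main class of quantum homogeneous spaces consists of the symmetric spaces, such as $SU(n)/SO(n)$, $SU(2n)/Sp(n)$ and the nonstandard quantum Grassmannians. Here the stabilizer is only coisotropic [FL], and it is quantized by a coideal subalgebra [Le]. Apart from groups, the invariance results known to us in this class concern examples of rank one, such as the Podleś spheres [Sh] and other quantum spheres [HS].

In this paper we settle the question for all simply connected compact symmetric spaces $K/H$. We define a crystallization by taking all possible rescaled limits of regular functions in the Soibelman representation, and we prove that
$$C((K/H)_q)\cong C((K/H)_0)\qquad(0<q<1).$$
More precisely, these algebras form a trivial continuous field along every analytic path of parameters ending at $q=0$ (Theorem 7.2).

For groups, Soibelman's theorem provides explicit irreducible representations that are norm continuous in $q$. For symmetric spaces the irreducible representations occur as summands which move with $q$. One has to show that their coincidences and closure relations do not change, and that no summand is lost at $q=0$. We obtain the necessary uniform estimates by differentiating eigenvalues on finite dimensional weight spaces.

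Several ideas are borrowed. The use of $q$-commuting matrix entries, and the word *shape*, come from the work of De Commer & Moore [DMo] and Moore [Mo] on the reflection equation algebra of type $A$. The reduction to rank one is modelled on Richardson & Springer [RS]. The inductive use of homogeneous extensions goes back to [Na] and [G1].

The paper is organized as follows. Section 2 recalls the algebraic input and defines the crystallization. Sections 3 and 4 treat a fixed $q$ and lead to a factorization theorem analogous to that of [GP2]. Section 5 shows that the spectrum is constant for $q>0$, and Section 6 extends this to $q=0$. The isomorphism theorem is proved in Section 7, and its corollaries are collected in Section 8.

Two questions are not addressed. We do not show that the isomorphisms can be chosen torus equivariant, and we do not present the crystallization as a higher rank graph algebra.

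Throughout, $\tau\prec\pi$ means $\ker\pi\subseteq\ker\tau$, and $\mathbb K$ denotes the compact operators. For weights, $\mu\le\nu$ means that $\nu-\mu$ is a sum of positive roots.

## 2 The algebras $C((K/H)_q)$ and $C((K/H)_0)$

Let $K$ be a simply connected compact semisimple Lie group with maximal torus $T$, weight lattice $P$, simple roots $\alpha_i$, simple reflections $s_i$ and Weyl vector $\rho$. We identify $\operatorname{Lie}T$ with $P\otimes\mathbb R$ by the invariant inner product. Let $T_i$ be the circle generated by $\alpha_i^\vee$. For $0<q<1$ we use the conventions of [DM, §1] for $U_q$ and $\mathcal O(K_q)$. The irreducible modules are $V_\lambda$, and matrix coefficients are written $u_{\eta,\xi}$.

For two representations put $\varphi*\varphi'=(\varphi\otimes\varphi')\Delta$. Points of $T$ are characters of $C(K_q)$. Let $S$ be the left shift and $N$ the number operator on $\ell^2(\mathbb N)$. Let $\psi_i$ be restriction to the subgroup $SU_{q_i}(2)$ followed by
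$$\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix}\mapsto\begin{pmatrix}S\sqrt{1-q_i^{2N}}&-q_i^{N+1}\\ q_i^N&\sqrt{1-q_i^{2N}}\,S^*\end{pmatrix}.$$
A diagonal unitary gives an equivalence
$$t*\psi_i\cong\psi_i*s_i(t)\qquad(t\in T).\tag{2.1}$$
For a word $w=i_1\cdots i_k$ put $\psi_w=\psi_{i_1}*\cdots*\psi_{i_k}$. We use the following results of Soibelman (see [KS], [NT]).

- The algebra $C(K_q)$ is of type I, and its irreducible representations are the $t*\psi_w$, with one reduced word $w$ for each element of the Weyl group.
- The *Soibelman representation* $\Psi=\int_T^\oplus t*\psi_{w_0}\,dt$ is faithful.
- The algebra $C(T\backslash K_q)$ has a finite composition series whose subquotients are algebras of compact operators.

Let $H$ be the fixed point group of an involution of $K$, with Satake diagram $(X,\,i\mapsto\bar i)$. Define $\Theta$ by $\Theta\alpha_i=-w_X\alpha_{\bar i}$. Letzter's right coideal subalgebra $B\subseteq U_q$ is generated by the $E_j,F_j$ with $j\in X$, the $K_\mu$ with $\Theta\mu=\mu$, and
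$$B_i=F_i+c_i\,\mathsf T_{w_X}(E_{\bar i})K_i^{-1}+\kappa_iK_i^{-1}\qquad(i\notin X),$$
where $\mathsf T_{w_X}$ is Lusztig's automorphism.

We take the parameters of [DNTY, §3 and Appendix C], for which $B^*=B$, and call them *admissible*. Thus $\kappa_i=0$ and $c_i=\pm q^{m_i}$, with fixed signs and half-integers $m_i$, except that each Hermitian factor contributes one free parameter. This is either one $\kappa_i\in\mathbb R$, or a positive number by which one $c_i$ is multiplied and $c_{\bar i}$ is divided. (In [DNTY] the number $\kappa_i$ is imaginary. Conjugation by an element of $T$ makes it real and does not affect the algebra below up to isomorphism.)

Put $V^B=\{v\in V: bv=\epsilon(b)v\text{ for }b\in B\}$ and
$$\mathcal A=\operatorname{span}\{u_{\eta,v}:\ \eta\in V_\lambda,\ v\in V_\lambda^B\},\qquad A=C((K/H)_q)=\overline{\mathcal A}\subseteq C(K_q).$$
Then $\mathcal A$ is a unital $*$-algebra with $\Delta\mathcal A\subseteq\mathcal O(K_q)\otimes\mathcal A$, and $A$ is of type I. The action $\gamma_t=(t\otimes\mathrm{id})\Delta$ of $T$ grades $\mathcal A$ by $\deg u_{\eta,v}=\operatorname{wt}\eta$. For a representation $\pi$ of $A$ we have $t*\pi=\pi\circ\gamma_t$.

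Let $\Lambda=(1-\Theta)P$. By the classical Cartan–Helgason theorem, $\Lambda$ is generated by its antidominant elements. It consists of the weights $\mu$ with $\Theta\mu=-\mu$ such that $\langle\mu,\alpha_i^\vee\rangle$ is even whenever $\Theta\alpha_i=-\alpha_i$. A nonzero $\kappa_i$ is allowed only if $\alpha_i\in\Lambda$.

Let $R$ be the $R$-matrix whose leading term is $q^{(\mathrm{wt},\mathrm{wt})}$ and whose other terms lower the first leg and raise the second.

**Theorem 2.1** ([Le] for (a); [BK], [Ko], [AV] for (b)).

(a) *If the lowest weight of $V_\lambda$ lies in $\Lambda$, then $V_\lambda^B$ is spanned by one vector, and this vector has a nonzero lowest weight component. Otherwise $V_\lambda^B=0$.*

(b) *There are a diagram automorphism $\lambda\mapsto\lambda'$ and invertible $B$-linear maps $\mathsf K_\lambda:V_{\lambda'}\to V_\lambda$ such that*
$$R_{21}(1\otimes\mathsf K_\lambda)R\,(v\otimes\xi)=v\otimes\mathsf K_\lambda\xi\qquad(v\in V_\mu^B,\ \xi\in V_{\lambda'}).$$
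*In the canonical bases, the entries of $\mathsf K_\lambda$ can be taken to be real rational functions of the parameters and of a fixed even root $q^{1/d}$, without poles at admissible values.*

The sources work with generic $q$, so we explain the passage to numerical values. In (a), the dimension of $V_\lambda^B$ cannot drop under specialization. Conversely, a component of least height of a vector in $V_\lambda^B$ is killed by all $F_i$. It therefore has the lowest weight $\mu$, and $\dim V_\lambda^B\le1$. Invariance under the Cartan part of $B$ gives $\Theta\mu=-\mu$. If $\Theta\alpha_i=-\alpha_i$, then $B_i\in U_{q_i}(\mathfrak{sl}_2)$ has the eigenvalue $\epsilon(B_i)$ only in irreducible modules of odd dimension [Koo]. Hence $\mu\in\Lambda$.

In (b), the cited theorem says that $R_{21}(1\otimes\mathsf K_\lambda)R$ has its first leg in a completion of $B$, which gives the formula. For the opposite convention on $R$ one inverts $\mathsf K_\lambda$. Up to a scalar, $\mathsf K_\lambda$ is a product of braid operators, a real diagonal operator and the unipotent quasi $K$-matrix. The last is determined by a real linear recursion through Lusztig's skew derivations. These are jointly injective in positive degrees for every $0<q<1$, so no poles arise.

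For an involution $\theta$ of $P$, let $T^\theta$ be the annihilator of $(1-\theta)P$, and let $T_0^\theta$ be its identity component. Put
$$Z=u_{V_\lambda}(\mathsf K_\lambda\otimes1)u_{V_{\lambda'}}^{-1},\qquad\text{so that}\qquad(\mathrm{id}\otimes\Delta)Z=u_{12}Z_{13}u_{12}^{-1}.\tag{2.2}$$
Let $Z_\xi$ be the entries of the highest weight row of $Z$, indexed by the canonical basis of $V_{\lambda'}$.

**Lemma 2.2.** *The stabilizer of $\epsilon|_A$ in $T$ is $T^\Theta$. The element $Z_\xi$ lies in $\mathcal A$ and has degree $\lambda-\operatorname{wt}\xi$. No nonzero representation of $A$ kills the whole row $(Z_\xi)$. For homogeneous $a\in\mathcal A$,*
$$aZ_\xi-q^{(\lambda+\operatorname{wt}\xi,\ \deg a)}Z_\xi a\ \in\sum_{\operatorname{wt}\xi'>\operatorname{wt}\xi}Z_{\xi'}\mathcal A.\tag{2.3}$$

*Proof.* An element of $T$ fixes $\epsilon|_A$ if and only if it fixes all the spaces $V_\lambda^B$ pointwise. By Theorem 2.1(a) it then lies in $T^\Theta$. Conversely, $T^\Theta$ normalizes $B$ and preserves its counit. It therefore acts on the line $V_\lambda^B$ through the lowest weight, that is, trivially.

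Since $\mathsf K_\lambda^{\pm1}$ is $B$-linear and $B$ is a right coideal, the entries of $Z^{\pm1}$ lie in $\mathcal A$. This proves the assertions about the row.

The relation $Ru_1u_2=u_2u_1R$ gives
$$R_{21}Z_2R\,u_1u_2=u_1u_2\,R_{21}(1\otimes\mathsf K_\lambda)R.$$
Apply the first leg to $v\in V_\mu^B$ and put $\mathbf a=u(v\otimes1)$. We get $R_{21}Z_2R\,\mathbf a_1=\mathbf a_1Z_2$. The highest weight row of this identity is (2.3). ∎

We now let the parameters vary. Let $\mathbb F$ be the field of functions meromorphic near $[0,1]$. A *path* is a choice of $q^{1/d},c_i,\kappa_i\in\mathbb F$ which is admissible at every $x\in(0,1]$ and satisfies $q(0)=0$. Fix a path, and write $\mathcal A_x$ and $A_x$ for the algebras at $x>0$.

A *section* is an $\mathbb F$-linear combination $a$ of matrix coefficients in the canonical bases such that $a_x\in\mathcal A_x$ wherever it is defined. The sections form a graded $*$-algebra containing the entries of $Z$. A section is *bounded* if $\sup_x\|a_x\|<\infty$. As the dimensions in Theorem 2.1(a) are constant, every element of $\mathcal A_x$ is the value of a section.

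The operators $q_i^N$ and $\sqrt{1-q_i^{2N}}$ are analytic for $|q_i|<1$, with Taylor coefficients in the $*$-algebra generated by $S$. Hence $\psi_w(a_x)$ and $\Psi(a_x)$ are meromorphic in $x$, and they are analytic on $[0,1]$ if $a$ is bounded. Poles can be cleared by multiplying by a polynomial.

**Definition 2.3.** Let $\mathbb A$ be the uniform closure of the functions $x\mapsto\Psi(a_x)$ on $[0,1]$, where $a$ runs through the bounded sections. It is a continuous field with fibre $A_x$ at $x>0$. Its fibre
$$A_0=\overline{\Bigl\{\lim_{x\to0+}\Psi(a_x):\ a\text{ a bounded section}\Bigr\}}$$
is the *crystallization*. For the path $q=x^d$ with constant free parameters we denote it by $C((K/H)_0)$.

The algebra $A_0$ lies in a tensor product of $C(T)$ and Toeplitz algebras, so it is of type I.

Two standard facts will be used without comment. First, if $C\subseteq T$ is compact, an irreducible representation weakly contained in $\bigoplus_{t\in C}t*\pi$ is weakly contained in one summand. Second, for the compact group and quantum group actions below, invariant ideals have invariant approximate units, and invariant elements of quotients have invariant lifts.

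## 3 Operators in an irreducible representation

In this section and the next, the parameters are fixed and $0<q<1$. For an irreducible representation $\pi$ of $A$, put $T_\pi=\{t:t*\pi\cong\pi\}$. The *shape* $\theta_\pi$ is the orthogonal involution of $P\otimes\mathbb R$ whose fixed space is $\operatorname{Lie}T_\pi$.

**Proposition 3.1.** *Let $\theta=\theta_\pi$. There is a Weyl group element $w$ with $\theta\lambda=w\lambda'$ for all $\lambda$. For dominant $\lambda$, let $z_{\theta,\lambda}$ be the entry $Z_\xi$ with $\operatorname{wt}\xi=\theta\lambda$. Then:*

(a) *$\pi(Z_\xi)=0$ unless $\operatorname{wt}\xi\le\theta\lambda$.*

(b) *The operator $z=\pi(z_{\theta,\lambda})$ is injective and equals $\phi_\lambda(\pi)|z|$ for a scalar $\phi_\lambda(\pi)$ of modulus one.*

(c) *$\pi(a)z=q^{(\lambda+\theta\lambda,\deg a)}z\pi(a)$ for homogeneous $a$.*

*Proof.* Choose $\xi$ of maximal weight $\nu$ with $z=\pi(Z_\xi)\ne0$. By (2.3),
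$$\pi(a)z=q^{(\lambda+\nu,\deg a)}z\pi(a).$$
Taking adjoints shows that $z^*$ satisfies the same relation, and hence so does $|z|$. By irreducibility, $z$ and $z^*$ are injective and the unitary part of $z$ is a scalar.

The imaginary powers of $|z|$ implement the one-parameter subgroup of $T$ in the direction $\lambda+\nu$. So $\lambda+\nu\in\operatorname{Lie}T_\pi$. Passing from $\pi$ to $t*\pi$ multiplies the unitary part of $z$ by $t^{\lambda-\nu}$. So $\lambda-\nu\perp\operatorname{Lie}T_\pi$. Therefore $\nu=\theta\lambda$.

In particular the maximal weight $\nu$ is unique. It has the length of $\lambda'$, so it is an extremal weight and has multiplicity one. Finally, the dominant weights do not lie in a finite union of proper subspaces, so one $w$ serves for all $\lambda$. ∎

We call the numbers $\phi_\lambda(\pi)$ the *phases* of $\pi$. The proposition gives
$$\phi_\lambda(t*\pi)=t^{\lambda-\theta\lambda}\phi_\lambda(\pi),\qquad T_0^\theta\subseteq T_\pi\subseteq T^\theta,\tag{3.1}$$
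$$\tau\prec\pi\ \Longrightarrow\ \theta_\tau\lambda\le\theta_\pi\lambda\quad\text{for all dominant }\lambda.\tag{3.2}$$
There are finitely many shapes. Each permutes the roots and is determined by its value on $\rho$. We write $\theta<\theta'$ if $\theta\rho<\theta'\rho$.

The joint eigenspaces of the operators $\pi(z_{\theta,\lambda})$ will be called *weight spaces*. A unit vector lies in a weight space exactly when its vector state is $T_0^\theta$-invariant.

## 4 Factorization theorem

We next study the action of one subgroup $G=SU_{q_i}(2)$, given by $\delta:A\to C(G)\otimes A$. For irreducible $\pi$, the ideal $Q_\pi=\ker(\mathrm{id}\otimes\pi)\delta$ is the largest $G$-invariant ideal in $\ker\pi$. An *$i$-class* consists of all irreducible representations with a given $Q_\pi$. Since $T=T_i\cdot\ker\alpha_i$ and $\ker\alpha_i$ commutes with $G$, the torus permutes the $i$-classes.

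**Lemma 4.1.** *Let $\mathcal C$ be an $i$-class with ideal $Q$.*

(a) *There is a projection $p\in(A/Q)^G$, which is the image of a $T$-invariant element, such that $p(A/Q)^Gp$ is finite dimensional and $\mathcal C$ is the spectrum of the ideal generated by $p$. This ideal is essential in $A/Q$.*

(b) *This ideal is $G$-equivariantly Morita equivalent to $\mathbb C$, to $C(G/\mathbb Z_n)$, to a Podleś sphere, or to the quantum real projective plane.*

(c) *Let $\varphi$ and $\omega$ be representations of $A$ and $C(G)$. Let $\varphi_{\mathcal C}$ be the direct sum of the members of $\mathcal C$ weakly contained in $\varphi$. If $\tau\in\mathcal C$ and $\tau\prec\omega*\varphi$, then $\tau\prec\omega*\varphi_{\mathcal C}$. In particular $\varphi_{\mathcal C}\ne0$.*

*Proof.* (a) Take $\pi\in\mathcal C$ and put $L=\ker\alpha_i\times G$. Let $Q'$ be the largest $L$-invariant ideal in $\ker\pi$. As $A^L\subseteq C(T\backslash K_q)$, the quotient $(A/Q')^L$ contains a minimal projection $p$.

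The algebra $D=p(A/Q')p$ is unital and of type I, so it has a finite dimensional representation. Since $L$ acts ergodically on $D$, this gives an equivariant embedding
$$D\subseteq C(\ker\alpha_i)\otimes C(G)\otimes M_n.$$
Every irreducible representation of $D$ factors through evaluation at a point of $\ker\alpha_i$, and such an evaluation maps $D^G$ into $M_n$. So $\pi(D^G)$ is finite dimensional. As $\pi$ is faithful on $(A/Q)^G$, the algebra $p(A/Q)^Gp$ is finite dimensional.

A nonzero invariant ideal of $A/Q$ acts nondegenerately in $\pi$, and hence under the faithful map $(\mathrm{id}\otimes\pi)\delta$. It is therefore essential. A minimal invariant projection $p_0\le p$ has an ergodic corner, so it generates a $G$-simple ideal. This must be the smallest nonzero invariant ideal. Consequently it contains $p$ and its spectrum is $\mathcal C$.

(b) By [DY, Theorem 2.4], ergodic actions of $G$ are classified up to equivariant Morita equivalence by connected weighted graphs. The vertices are the simple equivariant modules, and the edges describe tensoring with the fundamental representation. Opposite edges have reciprocal weights, the weights leaving each vertex add up to $q_i+q_i^{-1}$, and each vertex has an even number of loops.

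The corner of $p_0$ has a finite dimensional representation. The ranks of the simple modules in this representation form a positive eigenvector of the graph with eigenvalue $2$. So the graph is a cycle, a finite extended Dynkin tree, $A_\infty$, $A_{\infty,\infty}$ or $D_\infty$.

On a tree the weights are the ratios of a positive eigenvector with eigenvalue $q_i+q_i^{-1}\neq2$. This excludes finite trees and determines the weights on $A_\infty$ and $D_\infty$. These two graphs belong to $\mathbb C$ and to the projective plane. On $A_{\infty,\infty}$ we get the weights of the Podleś spheres. On a cycle the weights in one direction form a periodic orbit of $y\mapsto q_i+q_i^{-1}-y^{-1}$, so they are constant. This is the graph of $C(G/\mathbb Z_n)$.

(c) Let $(e_n)$ be an invariant approximate unit of $Q$, and let $b\in A^G$ lift $p$. For $a\in A$,
$$\|\tau(bab)\|\le\lim_n\|(\omega*\varphi)(bab(1-e_n))\|.$$
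The limit is the norm of $(1\otimes b)\,(\omega\otimes\mathrm{id})\delta(a)\,(1\otimes b)$ in $\omega(C(G))\otimes A/(\ker\varphi+Q)$. This equals $\|(\omega*\varphi_{\mathcal C})(bab)\|$. Since $\tau(p)\ne0$, the assertion follows. ∎

The representations of the model algebras in (b) are known ([Po], [Koo], [Sh], [HMS]). In each model other than $\mathbb C$, the characters form one $T_i$-orbit. We call the corresponding members of $\mathcal C$ *$i$-lower* and the others *$i$-upper*. An upper member weakly contains every lower member and no other upper member. With $\sigma$ denoting a lower member, the possibilities are as follows.

| Model | $T_i\cap T_\sigma$ | Upper members |
|---|---|---|
| standard Podleś sphere | $T_i$ | one |
| nonstandard Podleś sphere | $\mathbb Z_2$ | $\pi_+,\pi_-$, with $\psi_i*\sigma\cong\pi_+\oplus\pi_-$ |
| projective plane | $\mathbb Z_4$ | one |
| $C(G/\mathbb Z_n)$ | $\mathbb Z_n$ | in bijection with the lower ones by $\sigma\mapsto\psi_i*\sigma$ |

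If the model is $\mathbb C$, the class has a single member, which we call *$i$-fixed*.

**Proposition 4.2.** *A class with a lower member $\sigma$ of shape $\theta$ is of one of two kinds.*

(C) *The model is $C(G/\mathbb Z_n)$, and $\theta\alpha_i$ is a negative root different from $-\alpha_i$. The upper members have shape $s_i\theta s_i$ and stabilizer $s_i(T_\sigma)$.*

(R) *The model is a nonstandard Podleś sphere, and $\theta\alpha_i=-\alpha_i$. The upper members have shape $s_i\theta$.*

*In both cases the upper shape is larger than $\theta$. An irreducible representation $\pi$ is $i$-lower if and only if $\theta_\pi\alpha_i<0$.*

*Proof.* Write $\alpha=\alpha_i$, and let $\pi$ be an upper member. The stabilizer of the class is $T_iT_\sigma$.

Suppose the model is the standard sphere. Then $T_\pi=T_\sigma\supseteq T_i$, so $\theta_\pi=\theta$. The operator $\pi(z_{\theta,\lambda}^*z_{\theta,\lambda})$ commutes with $\pi(p)$. On the range of $\pi(p)$ it is invertible modulo compacts, because $\sigma(z_{\theta,\lambda})$ is injective and $\sigma(p)$ has finite rank. Being positive and injective, it is invertible there. Hence $T_0^\theta\supseteq T_i$ acts on $p(A/Q)p$ with bounded generators. So this algebra contains only finitely many $G$-types, each with finite multiplicity. This is impossible, as it is infinite dimensional.

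Suppose the model is $C(G/\mathbb Z_n)$. By (2.1), $T_\pi=s_i(T_\sigma)$, so $\theta_\pi=s_i\theta s_i$. Since $T_i\cap T_\sigma$ is finite, $\theta\alpha\ne\alpha$. If $\theta\alpha=-\alpha$, then $\theta_\pi=\theta$. All $t*\sigma$ with $t\in T_i$ would then have the phases of $\pi$, because they are weakly contained in $\pi$. This contradicts (3.1), as $\langle\rho-\theta\rho,\alpha^\vee\rangle=2$. Finally, for dominant $\lambda\perp\alpha$, (3.2) gives $(\lambda,\theta\alpha)\le0$. Hence the root $\theta\alpha\neq\pm\alpha$ is negative.

In the two remaining cases $T_\pi$ has finite index in $T_iT_\sigma$. So $\theta_\pi-\theta$ is twice the projection onto the line spanned by $\alpha-\theta\alpha\ne0$. Let $\lambda\perp\alpha$ be dominant. By (2.2), $\delta(z_{\theta_\pi,\lambda})$ involves only the $Z_\xi$ with $\operatorname{wt}\xi\in\theta_\pi\lambda+\mathbb Z\alpha$. One of these is nonzero in $\sigma$, since $Q_\sigma=Q_\pi$. Thus
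$$\theta_\pi\lambda+n\alpha\le\theta\lambda\le\theta_\pi\lambda$$
for some integer $n$. It follows that $\theta_\pi-\theta$ maps $\alpha^\perp$ into $\mathbb R\alpha$, which forces the line above to be $\mathbb R\alpha$. So $\theta\alpha=-\alpha$ and $\theta_\pi=s_i\theta$. Now $T_i\cap T_\sigma\subseteq T_i\cap T^\theta=\mathbb Z_2$, and the projective plane is excluded.

The upper shape is larger by (3.2). It sends $\alpha$ to a positive root in both cases, and the shape of a fixed representation fixes $\alpha$. ∎

**Theorem 4.3 (Factorization theorem).** *Every irreducible representation $\pi$ of $A$ is either a character $t*\epsilon$, or a summand of $\psi_i*\sigma$ for some $i$ and some $i$-lower $\sigma$.*

*Proof.* By Soibelman's theorem, $\pi\prec(t*\psi_w)|_A$ for some $t$ and $w$. Take $w$ as short as possible. If $w$ is empty we are done. Otherwise write $w=iw'$. By (2.1) and Lemma 4.1(c), some member $\tau$ of the $i$-class of $\pi$ is weakly contained in a translate of $\psi_{w'}|_A$. If $\pi$ were not $i$-upper, it would be weakly contained in a $T_i$-translate of $\tau$. This contradicts the choice of $w$. ∎

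**Corollary 4.4.** *If $\tau\prec\pi$ and $\theta_\tau=\theta_\pi$, then $\tau\cong\pi$. The operator $\pi(z_{\theta_\pi,\rho})$ is compact. Hence the Hilbert space of $\pi$ is the direct sum of finite dimensional weight spaces.*

*Proof.* We use induction on the shape, the case of characters being clear. Let $\pi\subseteq\psi_i*\sigma$ with $\sigma$ lower. By Lemma 4.1(c), some $\tau'$ in the class of $\tau$ satisfies $\tau'\prec\sigma$. Then $\theta_{\tau'}<\theta_\tau$, so $\tau'$ is lower and $\tau$ is upper. By Proposition 4.2, $\theta_{\tau'}=\theta_\sigma$, and so $\tau'\cong\sigma$ by induction. Thus $\tau\prec\pi$ are upper members of one class, and they are equivalent.

By (3.2), every other irreducible representation weakly contained in $\pi$ has smaller shape, and so kills $z_{\theta_\pi,\rho}$. As $A$ is of type I, compactness follows. ∎

The next result computes weak containment by descending induction on the shape of $\tau$.

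**Proposition 4.5.** *Suppose $\theta_\tau<\theta_\pi$. There is an index $i$, depending only on the two shapes, such that $\tau$ is $i$-lower and one of the following applies. Here $\tau'$ is an irreducible summand of $\psi_i*\tau$.*

(a) *$\pi$ is not $i$-lower. Then $\tau\prec\pi$ if and only if $\tau'\prec\pi'$ for some $\pi'$ in the $i$-class of $\pi$.*

(b) *$\pi$ is $i$-lower and the class of $\tau$ is of kind (C). Then $\tau\prec\pi$ if and only if $\tau'\prec\psi_i*\pi$.*

*Proof.* Let $J=\{j:\theta_\tau\alpha_j<0\}$. If no suitable index exists, then $\theta_\tau\alpha_j=-\alpha_j$ and $\theta_\pi\alpha_j<0$ for all $j\in J$. The positive roots made negative by $\theta_\tau$ are then exactly those supported on $J$, and $\theta_\pi$ makes these negative too. But $\rho-\theta\rho$ is the sum of the positive roots made negative by $\theta$. Hence $\theta_\pi\le\theta_\tau$, a contradiction.

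(a) If $\tau\prec\pi$, then $\tau'$ kills $Q_\pi$. The class of $\pi$ is dense in the spectrum of $A/Q_\pi$ and is a finite union of $T_i$-orbits. So $\tau'\prec\pi'$ for some member $\pi'$.

Conversely, suppose $\tau'\prec\pi'$. Let $\sigma$ be a lower member of the class of $\pi$, or $\pi$ itself if it is fixed. Then $\tau'\prec\omega*\sigma$ for a faithful $\omega$. By Lemma 4.1(c), $\sigma$ weakly contains a member of the class of $\tau$. Hence $\tau\prec t*\sigma\prec\pi$ for some $t\in T_i$.

(b) One implication is clear. Suppose $\psi_i*\tau\prec\psi_i*\pi$, and let $\mathcal C$ be the class of $\tau$. If $\pi_{\mathcal C}$ contains an upper member, then $\tau\prec\pi$. Otherwise its summands form a closed subset of the circle of lower members. By Lemma 4.1(c), $\psi_i*\tau$ lies in the corresponding closed set of upper members, so $\tau$ is one of these summands. ∎

## 5 Families of representations

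We now return to the path. We shall construct families $\pi=(\pi_x)_{x\in(0,1]}$ of irreducible representations, called *branches*. The counit is a branch. If $\sigma$ is a branch of shape $\theta$ and $\theta\alpha_i<0$, then the summands of $\psi_i*\sigma_x$ will form one or two new branches. Thus each branch acts on subspaces $\mathcal H_x$ of the fixed Hilbert space of some $\psi_w$.

**Proposition 5.1.** *The summands can be labelled so that every branch $\pi$ has the following properties.*

(a) *The shape $\theta$ and the phases of $\pi_x$ do not depend on $x$, and $T_{\pi_x}=T^\theta$. The two branches arising in case (R) have opposite phases $\phi_\rho$.*

(b) *The projection onto $\mathcal H_x$ is strongly continuous on $(0,1]$.*

(c) *The weight spaces can be indexed as $\mathcal H_x(\nu)$, with $\nu$ a character of $T_0^\theta$, so that an element of degree $\mu$ maps $\mathcal H_x(\nu)$ into $\mathcal H_x(\nu+\mu)$. Each $\mathcal H_x(\nu)$ has a finite orthonormal basis which is analytic in $x$ on the closed interval $[0,1]$.*

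*Proof.* For the counit this follows from Lemma 2.2. Assume it for a branch $\sigma\subseteq\psi_w$ of shape $\theta$, with $\theta\alpha_i<0$. Let $\theta'$ be the upper shape.

*Step 1: the phases are fourth roots of unity.* The algebra $\psi_{iw}(\mathcal O(K_q))$ has no zero divisors. Indeed, it lies in an algebra graded by the shifts in the tensor factors. A homogeneous element is a monomial in the weighted shifts times a polynomial in the operators $q_j^N$, and a product of two such nonzero elements is nonzero.

By Proposition 4.2, $\psi_{iw}|_{A_x}$ is a finite sum of irreducible representations of shape $\theta'$. Let $\phi_1,\phi_2,\dots$ be their $\lambda$-phases, and put $y=\psi_{iw}(z_{\theta',\lambda})$. Then
$$\prod_j(y-\phi_j^2y^*)=0.$$
Hence $y=\phi^2y^*$, where $\phi^2$ is the common value of the $\phi_j^2$. As $y$ is a nonzero real matrix, $\phi^2=\pm1$. By continuity the sign does not depend on $x$.

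*Step 2: an analytic weight vector $\Omega$.* In case (C), put $\pi_x=\psi_i*\sigma_x$ and $\Omega=e_0\otimes\Omega'$, where $\Omega'$ is an analytic basis vector for $\sigma$. By (2.1) the state of $\Omega$ is invariant under $T_0^{\theta'}$. So $\Omega$ is a weight vector, and (b) is clear.

In case (R), take $\lambda=\rho$. We have $\langle\rho,\alpha_i^\vee\rangle=\langle\theta'\rho,\alpha_i^\vee\rangle=1$ and $\theta\rho=\theta'\rho-\alpha_i$. So the extremal vectors of weights $\rho$ and $\theta'\rho$ generate two dimensional $G$-modules. Let $M$ be the corresponding $2\times2$ block of $Z$. Then $M_{11}=z_{\theta',\rho}$, the entry $M_{12}$ is a nonzero multiple of $z_{\theta,\rho}$, and $\sigma(M_{11})=0$. By (2.2),
$$(\psi_i*\sigma)(M_{11})=\sum_{k,l}\psi_i(u_{1k}u_{1l}^*)\otimes\sigma(M_{kl}).$$
By Step 1, this operator becomes self-adjoint after multiplication by a constant $\bar\phi$.

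In particular $\bar\phi\,\sigma(M_{22})$ is self-adjoint. It preserves the weight spaces of $\sigma$, since its degree $\rho-\theta'\rho$ is trivial on $T_0^\theta$. By Rellich's theorem [Ka, II.6], a self-adjoint meromorphic matrix function has an analytic orthonormal basis of eigenvectors. Choose such an eigenvector $\Omega'$ in one weight space. On $\ell^2(\mathbb N)\otimes\Omega'$, the operator $\bar\phi\,(\psi_i*\sigma)(M_{11})$ is a Jacobi matrix with entries
$$J_{n,n}=g\,q_i^{2n},\qquad J_{n,n+1}=\overline{J_{n+1,n}}=f\,q_i^n\sqrt{1-q_i^{2n+2}}.$$
Here $f,g\in\mathbb F$, the function $g$ is real, and $f$ has no zero on $(0,1]$.

Let $m$ be either root of $m^2-gm-|f|^2=0$. Substitution shows that
$$v_m=\sum_{n\ge0}\Bigl(\frac{\bar f}{m}\Bigr)^n\,q_i^{n(n-1)/2}\prod_{j=1}^n(1-q_i^{2j})^{-1/2}\;e_n$$
satisfies $Jv_m=mv_m$. The roots have opposite signs, so the two summands of $\psi_i*\sigma_x$ have the phases $\pm\phi$. We label them by this sign. Their projections are obtained from that of $\psi_i*\sigma_x$ by multiplying by the positive and negative spectral projections of $\bar\phi y$. Since $y$ is injective and norm continuous, (b) follows.

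The discriminant $g^2+4|f|^2$ is a sum of squares of real functions in $\mathbb F$. It has even order at every point of $[0,1]$, so $m\in\mathbb F$. Because of the factor $q_i^{n(n-1)/2}$, the vector $v_m$ is meromorphic at $0$ as well. Normalizing $v_m\otimes\Omega'$ gives an analytic unit vector $\Omega$. Its state is invariant under $T_0^\theta\subseteq\ker\alpha_i$ and under the one-parameter group in the direction $\rho+\theta'\rho$. These generate $T_0^{\theta'}$, so $\Omega$ is a weight vector.

*Step 3: proof of (a).* The phase $\phi_\lambda(\pi_x)$ is that of $\langle\Omega,\pi_x(z_{\theta',\lambda})\Omega\rangle$. It is continuous, and hence constant by Step 1. In case (C) the stabilizer is $s_i(T^\theta)=T^{\theta'}$. In case (R) we have
$$T^{\theta'}=T_i\,(T^{\theta'}\cap\ker\alpha_i)\subseteq T_iT^\theta.$$
So $T^{\theta'}$ preserves the class. It also preserves $\phi_\rho$, and therefore fixes both upper members.

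*Step 4: proof of (c).* Consider the $\mathbb F$-space of vector functions $\pi(a)\Omega$, where $a$ is a section transforming by $\nu$ under $T_0^\theta$. By irreducibility, the values at $x>0$ coming from sections regular at $x$ form a whole weight space, possibly zero. Call it $\mathcal H_x(\nu)$.

Finitely many $\mathbb F$-independent vector functions have independent values off a finite set. Since all weight spaces are finite dimensional, our $\mathbb F$-space is finite dimensional too. The squared norm of a meromorphic vector has a square root in $\mathbb F$. So the Gram–Schmidt process gives an orthonormal basis analytic on $[0,1]$.

At each $x>0$, the span of this basis contains $\mathcal H_x(\nu)$. By continuity and (b), these spans are mutually orthogonal and lie in $\mathcal H_x=\bigoplus_\nu\mathcal H_x(\nu)$. Hence they are the weight spaces. ∎

The bases in (c) define spaces $\mathcal H_0(\nu)$ and identify all the spaces $\mathcal H_x$, $x\in[0,1]$, with one Hilbert space. The limits of bounded sections preserve $\mathcal H_0=\bigoplus_\nu\mathcal H_0(\nu)$. This gives a representation $\pi_0$ of $A_0$, and $x\mapsto\pi_x(a)$ is $*$-strongly continuous for every $a\in\mathbb A$. The following lemma supplies the uniformity that strong continuity lacks.

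**Lemma 5.2.** *Let $\pi$ be a branch and let $a\in\mathbb A$.*

(a) *The norm and the essential norm of $(t*\pi_x)(a)$ are continuous in $(x,t)\in[0,1]\times T$.*

(b) *If $\pi_x(a)$ is compact for every $x$, then $x\mapsto\pi_x(a)$ is norm continuous.*

*Proof.* First let $a$ be a bounded self-adjoint section invariant under $T_0^\theta$. By Rellich's theorem, $\mathcal H_x(\nu)$ has an analytic orthonormal basis of eigenvectors $\xi(x)$ of $\pi_x(a)$. These are also eigenvectors of the ambient operator $\psi_w(a_x)$. So the corresponding eigenvalues satisfy the Hellmann–Feynman formula
$$m'(x)=\Bigl\langle\xi(x),\ \frac{d}{dx}\psi_w(a_x)\,\xi(x)\Bigr\rangle.$$
The right side is bounded independently of $x$ and $\nu$. It follows by approximation that, for every $T_0^\theta$-invariant $a\in\mathbb A$, the functions
$$f_\nu(x)=\bigl\|\pi_x(a)|_{\mathcal H_x(\nu)}\bigr\|$$
are equicontinuous.

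The norm of $\pi_x(a)$ is $\sup_\nu f_\nu(x)$, and its essential norm is $\limsup_\nu f_\nu(x)$. So both are continuous. If $f_\nu\to0$ pointwise, then $f_\nu\to0$ uniformly. This proves (a) and (b) for invariant $a$ and fixed $t$.

Both norms define $T_0^\theta$-invariant $C^*$-seminorms on $\mathbb A$, and so does any pointwise cluster point as $x\to x_0$. An invariant $C^*$-seminorm is determined by its restriction to the invariant elements. This gives continuity in $x$ for all $a$. Joint continuity follows because $t\mapsto\gamma_t(a)$ is norm continuous. Finally, the elements considered in (b) form an invariant ideal, and an invariant approximate unit reduces (b) to the case already proved. ∎

A translate $t*\pi$ of a branch will be called a *family*. There are finitely many branches. By Theorem 4.3 and induction on the shape, every irreducible representation of $A_x$, $x>0$, is a member of a family.

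**Proposition 5.3.** *For two families $\tau$ and $\pi$, the relations $\tau_x\cong\pi_x$ and $\tau_x\prec\pi_x$ do not depend on $x\in(0,1]$.*

*Proof.* We treat equivalence by induction on the common shape $\theta$. The case of characters is Lemma 2.2. Otherwise let $i$ be the index of the last step in the construction of $\pi$. Call a family of shape $\theta$ with this last step an *$i$-family*.

Two $i$-families are equivalent at $x$ exactly when:

- in case (C), their lower families are equivalent at $x$;
- in case (R), their lower families are equivalent at $x$ up to $T_i$, and their own phases $\phi_\rho$ agree.

By induction, these conditions do not depend on $x$.

By (3.1) and Proposition 5.1(a), only finitely many inequivalent $i$-families $\pi'$ have the same phases as $\tau$. For each of them the set $\{x:\tau_x\cong\pi'_x\}$ is closed by Lemma 5.2, since irreducible representations of a type I algebra are determined by their kernels. At all remaining points $\tau_x$ is $i$-fixed. Being fixed means that
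$$\|(t*\psi_i*\tau_x)(a)\|\le\|\tau_x(a)\|\qquad(t\in T_i,\ a\in\mathbb A).$$
This is also a closed condition, because the left side is lower semicontinuous and the right side is continuous. We have partitioned $(0,1]$ into finitely many closed sets, so only one of them is nonempty.

It follows that membership in an $i$-class does not depend on $x$ either. For weak containment we use descending induction on $\theta_\tau$. If $\theta_\tau<\theta_\pi$, apply Proposition 4.5. Otherwise $\tau_x\prec\pi_x$ means $\tau_x\cong\pi_x$, by (3.2) and Corollary 4.4. ∎

Let $\mathcal X$ be the set of equivalence classes of families. Choose branches $\pi^1=\epsilon,\pi^2,\dots,\pi^r$ representing its $T$-orbits, ordered so that $(\theta\rho,\rho)$ does not decrease. Put
$$\partial\pi=\{\tau\in\mathcal X:\tau\prec\pi,\ \tau\ne\pi\}.$$
Then $\partial\pi^k$ is a union of sets $C_j*\pi^j$ with $j<k$ and $C_j\subseteq T$ compact.

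## 6 The limit $q\to0+$

To extend these results to $x=0$ we need enough bounded sections. They will be produced by polynomial functional calculus.

**Lemma 6.1.** *If $h$ is a bounded section of degree zero, then $h_0\in A_0$ has finite spectrum.*

*Proof.* Let $e_{mn}$ be the matrix units on $\ell^2(\mathbb N)$. Put $S^{(k)}=S^k$ for $k\ge0$ and $S^{(k)}=(S^*)^{-k}$ for $k<0$. For $\mu\in P$ define $\mathcal E_\emptyset(\mu)=\mathbb C$ and
$$\mathcal E_{iw}(\mu)=S^{(\langle\mu,\alpha_i^\vee\rangle)}\otimes\mathcal E_w(\mu)+\sum_{m,n}e_{mn}\otimes\mathcal E_w\bigl(s_i\mu+(n-m)\alpha_i\bigr),$$
where the sums are algebraic. Then $\mathcal E_w(\mu)\mathcal E_w(\nu)\subseteq\mathcal E_w(\mu+\nu)$.

The operator $\psi_i(u_{\eta,\xi})$ vanishes unless $\operatorname{wt}\xi=s_i\operatorname{wt}\eta+k\alpha_i$ for some integer $k$. In that case it lowers the index by $k$, and it is compact unless the two weights agree. So, by induction on $w$, the Laurent coefficients at $0$ of $\psi_w(a)$ lie in $\mathcal E_w(\deg a)$ for every homogeneous $\mathbb F$-combination $a$ of matrix coefficients.

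We claim that, for any $\mu_1,\dots,\mu_n$, the algebra of matrices with $(k,l)$ entry in $\mathcal E_w(\mu_k-\mu_l)$ is locally finite dimensional. For the word $iw$, the terms containing matrix units form an ideal. This ideal is an increasing union of algebras of the same kind for the word $w$ and the weights $s_i\mu_k-m\alpha_i$. The quotient is the algebra for $w$ and the weights $\mu_k$. Local finite dimensionality passes to extensions, so the claim follows by induction.

Since $h_0\in1\otimes\mathcal E_{w_0}(0)$, the lemma follows. ∎

**Lemma 6.2.** *Let $E$ be a finite direct sum of weight spaces of branches. Let $a$ be a homogeneous section whose restriction to $E$ is bounded near $x=0$. Then there is a bounded section $a'$ of the same degree with $(a'-a)|_E\to0$ as $x\to0$.*

*Proof.* Remove the poles in $(0,1]$ by multiplying by a polynomial with value $1$ at $0$. Suppose that $\Psi(a)$ has a pole of order $k\ge1$ at $0$. Put $b=x^ka$ and $h=b^*b$. By Lemma 6.1 there is a real polynomial $f$ with $f(0)=1$ and $h_0f(h_0)=0$. Then $b_0f(h_0)=0$, so $af(h)$ has a pole of smaller order.

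The section $h$ preserves $E$, and $h|_E=O(x^{2k})$. Hence $(af(h)-a)|_E\to0$. After at most $k$ such steps we obtain $a'$. ∎

We also use the following piece of linear algebra. If a meromorphic matrix between sums of weight spaces is realized by an element of $\mathcal A_x$ for all but finitely many $x$, then it is realized by a section. The same holds with a prescribed degree. Otherwise an $\mathbb F$-linear functional would separate the matrix from the image of the sections, and we could evaluate this functional at a suitable $x$.

**Theorem 6.3.** *For every $x\in[0,1]$, the map $\pi\mapsto\pi_x$ is a bijection from $\mathcal X$ onto the spectrum of $A_x$. The relation $\tau_x\prec\pi_x$ does not depend on $x\in[0,1]$.*

*Proof.* Only $x=0$ remains. Let $\pi,\pi'$ be among $\pi^1,\dots,\pi^r$, let $\theta$ be the shape of $\pi$, and let $C$ intertwine $t*\pi_0$ with $\pi'_0$.

If $(\pi,\nu)\ne(\pi',\nu')$, then the two weight spaces are disjoint $A_x^T$-modules for $x>0$. For $\pi=\pi'$ they are separated by the elements $z_{\theta,\lambda}^*z_{\theta,\lambda}$. For $\pi\ne\pi'$, Corollary 4.4 gives a $T$-invariant ideal killed by exactly one of the two representations, and its invariant approximate unit separates them. So a section of degree zero acts as $1$ on one weight space and as $0$ on the other. By Lemma 6.2, so does an element of $A_0^T$.

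Hence $C=0$ unless $\pi=\pi'$, and in that case $C$ preserves each $\mathcal H_0(\nu)$. Rescale $z_{\theta,\lambda}$ so that it acts as $1$ on $\mathcal H_x(\nu)$, and apply Lemma 6.2. We obtain $t^{\lambda-\theta\lambda}C=C$. Thus $C=0$ unless $t\in T^\theta$.

Now let $t=1$. By irreducibility for $x>0$, any constant matrix from $\mathcal H_x(\nu)$ to $\mathcal H_x(\nu')$ is the restriction of a section $a$. Write $a=\sum_\chi a_\chi$ according to the characters of $T^\theta$. This group is implemented in $\pi_x$ by unitaries preserving the weight spaces. So each $a_\chi$ is bounded on $\mathcal H_x(\nu)$.

The degrees occurring in $a_\chi$ differ by elements of $(1-\theta)P$. Multiply its homogeneous components on the right by suitable elements $z_{\theta,\lambda}z_{\theta,\mu}^*$, rescaled to act as $1$ on $\mathcal H_x(\nu)$. This makes $a_\chi$ homogeneous without changing its restriction. By Lemma 6.2, every linear map $\mathcal H_0(\nu)\to\mathcal H_0(\nu')$ is therefore the restriction of an element of $\pi_0(A_0)$. So $C$ is a scalar.

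Thus the limits are irreducible, and inequivalent families have inequivalent limits. Equivalent families have limits with the same kernel by Lemma 5.2, and these limits are equivalent.

For $x>0$ and $a\in\mathbb A$ we have
$$\|\pi_x(a)\|_{\mathrm{ess}}=\sup_{\tau\in\partial\pi}\|\tau_x(a)\|,\qquad\|a_x\|=\sup_{\tau\in\mathcal X}\|\tau_x(a)\|.\tag{6.1}$$
By Lemma 5.2 and compactness, both identities persist at $x=0$. The first shows, by induction on the shape, that the closure of $\pi_0$ consists exactly of $\pi_0$ and the $\tau_0$ with $\tau\in\partial\pi$. The second shows that every irreducible representation of $A_0$ lies in one of these closures. ∎

## 7 Isomorphism theorem

We need the following consequence of the homotopy invariance of the groups of homogeneous extensions of Pimsner, Popa & Voiculescu.

**Theorem 7.1** ([PPV]). *Let $Y$ be a contractible compact polyhedron and $D$ a separable unital $C^*$-algebra of type I. Let $\beta$ be a unital $*$-homomorphism from $D$ to the corona algebra of $C(Y,\mathbb K)$ whose evaluation at every point of $Y$ is injective. Then, for any $y_0\in Y$, a unitary multiplier of $C(Y,\mathbb K)$ conjugates $\beta$ to the constant extension given by its evaluation at $y_0$.*

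We can now prove the main result.

**Theorem 7.2.** *For every simply connected compact symmetric space $K/H$ and every path of parameters, the continuous field $(A_x)_{x\in[0,1]}$ is trivial. More precisely, there is a $C[0,1]$-linear isomorphism*
$$\Phi:C[0,1]\otimes A_0\longrightarrow\mathbb A$$
*with $\Phi_0=\mathrm{id}$ and $\tau_x\circ\Phi_x\cong\tau_0$ for all $\tau\in\mathcal X$ and $x\in[0,1]$.*

*Proof.* Let $\mathbb A^k$ and $A_x^k$ be the quotients of $\mathbb A$ and $A_x$ by the joint kernel of the orbits of $\pi^1,\dots,\pi^k$. By Lemma 5.2, $\mathbb A^k$ is a continuous field with fibres $A_x^k$. By Theorem 6.3, the spectrum of $A_x^k$ consists of these $k$ orbits.

We prove the assertion for $\mathbb A^k$ by induction on $k$. For $k=1$, both algebras are $C([0,1]\times T/T^\Theta)$.

Let $k>1$. Put $\pi=\pi^k$, $\theta=\theta_\pi$ and $D=A_0^{k-1}$. By induction, $\mathbb A^k$ and $C[0,1]\otimes A_0^k$ are extensions of the same algebra $C[0,1]\otimes D$, by ideals $\mathbb I$ and $\mathbb I'$.

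The irreducible representations of $\mathbb I$ are the $t*\pi_x$, indexed without repetition by
$$M=[0,1]\times T/T^\theta.$$
They are infinite dimensional, their images are $\mathbb K$ by (6.1), and their norms are continuous on $M$. By the Stone–Weierstrass theorem [Di, §§10.5, 11.1], $\mathbb I$ is the section algebra of a continuous field over $M$. The same holds for $\mathbb I'$.

For closed $Y\subseteq M$, call a $C(Y)$-linear isomorphism $\mathbb I'|_Y\to\mathbb I|_Y$ *compatible* if it intertwines the two Busby maps from $D$ to the corona algebras. Compatible isomorphisms over two closed sets can be glued if they agree on the intersection. It suffices to find a compatible isomorphism over $M$ which is the identity over $x=0$, since it induces the required isomorphism of extensions.

Triangulate $T/T^\theta$ and proceed over the simplices in order of dimension. Let $\Sigma$ be a simplex, lifted continuously to $T$, and put
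$$Y=[0,1]\times\Sigma,\qquad Y'=(\{0\}\times\Sigma)\cup([0,1]\times\partial\Sigma).$$
We must extend a compatible isomorphism from $Y'$ to $Y$.

By Lemma 5.2(b), the representations $t*\pi_x$ identify $\mathbb I|_Y$ with $C(Y,\mathbb K)$. Likewise the $t*\pi_0$ identify $\mathbb I'|_Y$ with $C(Y,\mathbb K)$. Extend the two Busby maps $C(Y)$-linearly to $C(Y,D)$, and compose them with
$$D\to C(Y,D),\qquad b\mapsto\bigl((x,t)\mapsto\gamma_t^{-1}(b)\bigr).$$
Call the resulting maps $\beta$ and $\beta'$. A $C(Y)$-linear isomorphism is compatible if and only if it intertwines $\beta'$ and $\beta$.

By (6.1) and the induction hypothesis, the evaluations of $\beta(b)$ and $\beta'(b)$ at any point of $Y$ have norm
$$\sup_{\tau\in\partial\pi}\|\tau_0(b)\|.$$
So all the evaluations have the same kernel $J$.

We check that $\beta$ itself kills $J$. For $b\in J$, choose a continuous map $a:\Sigma\to\mathbb A$ lifting $t\mapsto1\otimes\gamma_t^{-1}(b)$. Then $\pi_x(\gamma_t(a(t)))$ is compact for all $(x,t)$, and it is norm continuous in $(x,t)$ by Lemma 5.2(b). Hence $\beta(b)=0$. The same argument applies to $\beta'$.

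Theorem 7.1 now applies to $D/J$. As $\beta$ and $\beta'$ agree over $x=0$, they are unitarily equivalent to one and the same constant extension. After these identifications, a compatible isomorphism over $Y'$ is a continuous map $Y'\to\operatorname{Aut}\mathbb K$ which fixes the constant Busby map. Its composition with a retraction of $Y$ onto $Y'$ is the required extension.

This completes the induction, and $\mathbb A^r=\mathbb A$. ∎

## 8 Corollaries of the isomorphism theorem

We end with some consequences of Theorem 7.2 and its proof.

**Corollary 8.1.** *For every $0<q<1$ and every admissible choice of parameters,*
$$C((K/H)_q)\cong C((K/H)_0).$$
*The isomorphism class of this algebra depends only on the symmetric pair $(K,H)$.*

*Proof.* Any two admissible choices of $(q,c,\kappa)$ lie on a common path. For example, one can take $q^{1/d}=f/(1+f)$ with $f=xe^{ax+b}$, and interpolate the free parameters by affine or exponential functions. Now apply Theorem 7.2. ∎

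The next statement is contained in Theorem 6.3. It extends the conclusion of [GP2] on limits of representations to all symmetric spaces.

**Corollary 8.2.** *The irreducible representations of $C((K/H)_0)$ form finitely many orbits $T/T^\theta$. Each of them is a $*$-strong limit, on bounded sections, of irreducible representations of $C((K/H)_q)$ acting on the same Hilbert space.*

Finally we specialize to the question asked in [GP2].

**Corollary 8.3.** *The algebra $C(SU_0(n+1))$ of Giri & Pal is isomorphic to $C(SU_q(n+1))$ for all $0<q<1$.*

*Proof.* Let $K=SU(n+1)$, and consider the Satake diagram of $K\times K$ with $X=\emptyset$ which exchanges the two factors. Then $B=(\omega\otimes\mathrm{id})\Delta(U_q)$, where $\omega$ is the $*$-preserving Chevalley automorphism. The spherical vectors are nondegenerate tensors in $V_\lambda\otimes V_\lambda$. So $\epsilon\otimes\mathrm{id}$ is a $*$-isomorphism of $\mathcal A$ onto $\mathcal O(K_q)$, and it identifies sections with arbitrary $\mathbb F$-combinations of matrix coefficients. It is isometric, being equivariant for an ergodic action.

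Under this identification, the reduced words in the second factor give the branches $\psi_w$, with every step of kind (C). Their translates exhaust $\mathcal X$ by Soibelman's theorem.

The rescaled generators $(-q)^{\min\{i-j,0\}}u_{ij}$ are bounded sections. By [GP2, §8], their limits generate a copy of $C(SU_0(n+1))$ inside $A_0$. By [GP2, §3], the limits of the representations $t*\psi_w$ are irreducible and pairwise inequivalent on this subalgebra. By Theorem 6.3, they are all the irreducible representations of $A_0$. The Stone–Weierstrass theorem for type I algebras [Di, §11.1] gives $C(SU_0(n+1))=A_0$, and Theorem 7.2 applies. ∎

**Remark 8.4.** A Hermitian symmetric space is also a flag manifold, and as such it has a second quantization, whose crystal limit was constructed in [MY]. The $C^*$-algebra of that quantization has a single character. The characters of the algebras considered here form the torus $T/T^\Theta$, whose dimension is the rank of $K/H$. So the two quantizations are not isomorphic, and Corollary 8.1 does not extend to the degenerate values of the Hermitian parameter.
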